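\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
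\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\title{Maximal Green Sequences without Stability Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a quiver which has a maximal green sequence, although no Jacobian algebra in its mutation class has a discrete stability function with finitely many stable modules. In particular, a maximal green sequence does not guarantee a finite BPS chamber. This follows from a rigidity theorem: any maximal green sequence extends to one that is, up to rotation, the only maximal green sequence in an entire mutation class. We also show that deciding the existence of a finite chamber is hard for the existential theory of the reals, even when a maximal green sequence is given.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
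\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Stability of quiver representations in the sense of King \cite{Ki} was extended to abelian categories by Rudakov \cite{Ru}. Let us call a stability function \textit{finite} if it has finitely many stable objects up to isomorphism, and these have pairwise different phases. Finite central charges give finite quantum dilogarithm formulas for Donaldson--Thomas invariants \cite{K1,E}, and in physics they are the finite chambers of a BPS quiver \cite{ACCERV}. Maximal green sequences were introduced by Keller \cite{K1} as their combinatorial counterpart.

Br\"ustle, Smith and Treffinger \cite{BST} proved that a finite stability function induces a maximal green sequence of torsion classes. They also obtained stability functions from \textit{red paths} in the wall and chamber structure. For a quiver $Q$, let $\A(Q)$ be the category of finite dimensional modules over the Jacobian algebra of a non-degenerate potential. Whenever this algebra is finite dimensional, the existence of each of the following implies the existence of the next:
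\[
\begin{array}{c}\text{finite}\\ \text{central charge}\end{array}
\Longrightarrow
\begin{array}{c}\text{finite}\\ \text{stability function}\end{array}
\Longrightarrow
\begin{array}{c}\text{maximal}\\ \text{green sequence.}\end{array}
\]

One would like to reverse these arrows. Conjecture 4.14 of \cite{BST} predicted that each maximal green sequence comes from a red path. Individual sequences need not come from a central charge \cite{Qiu,I}, and Li and Qu \cite{LQ} recently disproved the conjecture with a sequence of type $D_4$ that comes from no stability function. Such examples do not settle the question of existence. For instance, every acyclic quiver has some finite central charge. For the applications a single finite central charge is enough, and one may look for it on any quiver mutation equivalent to $Q$. Our first result shows that this weak form of the converse also fails.

\begin{theorem}[Theorem \ref{nostability}]\label{introA}
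There is a quiver $Q$ with $32$ vertices which has a maximal green sequence, and such that $\A(Q')$ has no finite stability function for any quiver $Q'$ mutation equivalent to $Q$.
\end{theorem}

The proof requires knowing all maximal green sequences of all quivers in an infinite mutation class. We show that these can be prescribed. Recall that a maximal green sequence can be \textit{rotated} to start at any quiver through which it passes \cite{BHIT}.

\begin{theorem}[Theorem \ref{rigidity}]\label{introB}
Let $(k_1,\dots,k_\ell)$, with $\ell\geq2$, be a maximal green sequence of any quiver $R$. One can add $\ell$ vertices $s_0,\dots,s_{\ell-1}$ to $R$ so that the resulting quiver $Q$ has exactly one maximal green sequence, namely
\[(s_0,k_1,s_1,k_2,\dots,s_{\ell-1},k_\ell).\]
Moreover, up to isomorphism, every maximal green sequence of every quiver mutation equivalent to $Q$ is a rotation of this one.
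\end{theorem}

The same theorem shows that the first arrow cannot be reversed either. In fact, the gap contains the realisability problem for planar point configurations.

\begin{theorem}[Theorem \ref{universality} and Corollary \ref{hardness}]\label{introC}
From a simple allowable sequence $\Sigma$ one can construct in polynomial time a quiver $Q_\Sigma$ with exactly one maximal green sequence. This sequence is induced by a red path, and the mutation class of $Q_\Sigma$ admits a finite central charge if and only if $\Sigma$ is realisable. Hence the existence of a finite chamber is an $\exists\R$-hard problem.
\end{theorem}

The main tool is Theorem \ref{tree}. It is modelled on Warkentin's tree lemma for forks \cite{W}, which was developed further by Fomin and Neville \cite{FN}. In a fork any two vertices are joined by a multiple arrow, whereas the quivers that we need have many single arrows and non-adjacent pairs. We therefore replace the point of return of a fork by an arbitrary subquiver, and control the mutations inside it with $c$-vectors. The use of sign-coherence for vertices outside a subquiver goes back to Cao and Li \cite{CL}. Ervin and Neville \cite{EN} give a different construction of mutation cycles from reddening sequences. We refer to \cite{DK} for background on maximal green sequences.

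%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability functions and quiver mutation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix conventions and translate the existence of a finite stability function into a condition on $c$-vectors.

\subsection{Stability functions}

Let $\A$ be an abelian length category with $n$ simple objects. The class of an object in $K_0(\A)=\Z^n$ is its dimension vector.

\begin{defi}[\cite{Ru,BST}]
A \textit{stability function} is a map $\phi$ from the isomorphism classes of non-zero objects to a totally ordered set with the \textit{see-saw property}: for each exact sequence $0\to L\to M\to N\to0$ of non-zero objects, the sequence $\phi(L),\phi(M),\phi(N)$ is strictly increasing, strictly decreasing or constant. A non-zero object $M$ is \textit{stable} if $\phi(L)<\phi(M)$ for all $0\neq L\subsetneq M$. We call $\phi$ \textit{discrete} if non-isomorphic stable objects have different phases, and \textit{finite} if in addition there are finitely many isomorphism classes of stable objects.
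\end{defi}

We use two kinds of examples. A \textit{central charge} is a homomorphism $Z:\Z^n\to\mathbb C$ sending each simple object to a non-zero number with argument in $(0,\pi]$, and its stability function is $\arg Z$. A \textit{red path} is a continuous path $\gamma:[0,1]\to\R^n$ from $(1,\dots,1)$ to $(-1,\dots,-1)$ such that $\langle\gamma(t),[M]\rangle$ has exactly one zero for each $M\neq0$. Taking this zero as the phase of $M$ gives a stability function $\phi_\gamma$ by \cite[Theorem 4.8]{BST}.

Both kinds depend only on dimension vectors. This is automatic.

\begin{lem}\label{numerical}
If $\phi$ is a stability function, then $\phi(M)$ depends only on $[M]$.
\end{lem}

\begin{proof}
Let $0\to L\to M\to N\to 0$ be exact, with $M\neq0$, and put $X=L\oplus N$. Adding $N$ to the first two terms and $L$ to the last two gives an exact sequence
\[0\to X\to M\oplus X\to X\to0.\]
Hence $\phi(M\oplus X)=\phi(X)$, and the split sequence with end terms $M$ and $X$ gives $\phi(M)=\phi(X)$. Repeating this, we may replace $M$ by the direct sum of its composition factors.
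\end{proof}

We therefore write $\phi(d)$ for $0\neq d\in\N^n$. The see-saw property holds for $\phi(d),\phi(d+d'),\phi(d')$.

\subsection{Maximal green sequences of quivers}

Quivers are finite and have no loops or $2$-cycles. We describe a quiver $Q$ with vertex set $V$ by the integers $b_{xy}=\#\{x\to y\}-\#\{y\to x\}$, and let $B$ be the skew-symmetric form on $\Z^V$ with $B(e_x,e_y)=b_{xy}$. If $b_{xy}\geq2$ we call $y$ the \textit{head of a multiple arrow}. The mutation $\mu_k$ reverses the arrows at $k$ and, for $x,y\neq k$, replaces $b_{xy}$ by
\[b_{xy}+[b_{xk}]_+[b_{ky}]_+-[b_{yk}]_+[b_{kx}]_+,\qquad [a]_+=\max(a,0).\]
For a sequence of vertices $\bw$, we write $\mu_\bw$ for the corresponding composite.

Add a vertex $v^+$ and an arrow $v\to v^+$ for every $v\in V$, and apply $\mu_\bw$. The \textit{$c$-vector} of $y\in V$ is then $C_y=(b_{yv^+})_{v\in V}$. The vertex $y$ is \textit{green} if $C_y\geq0$ and \textit{red} if $C_y\leq0$. A sequence is \textit{green} if it only mutates at green vertices, and \textit{reddening} if all vertices are red at the end. It is a \textit{maximal green sequence} if it is both. The \textit{$c$-vectors of a green sequence} $(k_1,\dots,k_\ell)$ are $d_1,\dots,d_\ell$, where $d_j$ is the $c$-vector of $k_j$ just before the $j$-th mutation.

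\begin{theorem}\label{facts}
The following hold for every quiver $Q$.
\begin{enumerate}[label=(\alph*)]
\item \emph{\cite{DWZ2}} Each $c$-vector is non-zero, and each vertex is green or red.
\item \emph{\cite{NZ}} The entries of $\mu_\bw Q$ are $b'_{xy}=B(C_x,C_y)$. If $\eps$ is the sign of $C_k$, a further mutation at $k$ replaces $C_k$ by $-C_k$, and $C_y$ by $C_y+[\eps b'_{yk}]_+C_k$ for $y\neq k$.
\item \emph{\cite[Proposition 2.10]{BDP}} If all $c$-vectors have the same sign $\eps$, then $C_y=\eps e_{\pi(y)}$ for a permutation $\pi$, which is an isomorphism $\mu_\bw Q\to Q$.
\item \emph{(Rotation lemma \cite{BHIT})} If $(k_1,\dots,k_\ell)$ is a maximal green sequence of $Q$ with permutation $\pi$, then $(k_2,\dots,k_\ell,\pi^{-1}(k_1))$ is a maximal green sequence of $\mu_{k_1}Q$ with the same permutation.
\item \emph{\cite{BHIT}} At no step does a maximal green sequence mutate at the head of a multiple arrow of the current quiver.
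\end{enumerate}
\end{theorem}

Part (e) is stated in our orientation convention. It also follows from (d) and Muller's restriction theorem \cite{Mu}, applied to subquivers with two vertices. The sequences obtained by iterating (d) are the \textit{rotations} of $(k_1,\dots,k_\ell)$. After $\ell$ rotations one recovers the original quiver and sequence up to isomorphism. A vertex that has never been mutated is green, so a maximal green sequence mutates at every vertex.

\subsection{Finite stability functions}

Choose any non-degenerate potential on $Q$ over $\mathbb C$ \cite{DWZ1}. Let $\A(Q)$ be the category of finite dimensional modules over the completed Jacobian algebra, viewed as representations of $Q$. We write $|c|$ for the sum of the absolute values of the coordinates of a vector $c$.

By \cite{KY,N}, see also \cite[Section 7.7]{K2}, a sequence $\bw$ determines a tilt of $\A(Q)$ in the derived category of the Ginzburg algebra. Its simple objects $S_x$ have classes $C_x$. Each $S_x$ is a module $M_x$ if $x$ is green, and a shifted module $M_x[1]$ if $x$ is red. The number of arrows $x\to y$ in $\mu_\bw Q$ is $\dim\Ext^1(S_x,S_y)$. Consequently
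\begin{equation}\label{hombound}
b'_{xy}\leq\dim\Hom(M_x,M_y)\leq|C_x|\,|C_y|\qquad\text{if $x$ is red and $y$ is green.}
\end{equation}

Suppose now that $Q$ is mutation equivalent to a quiver with a maximal green sequence. Then its Jacobian algebra is finite dimensional \cite{BDP,DWZ1}. The maximal green sequences of $Q$ correspond bijectively to the finite non-refinable chains of torsion classes
\[\A(Q)=\T_0\supsetneq\T_1\supsetneq\dots\supsetneq\T_\ell=0.\]
Here $\T_{j-1}\cap\T_j^\perp=\Filt(B_j)$ for a brick $B_j$ whose dimension vector is the $c$-vector $d_j$; see \cite{N,BSTw,DK}. Every module has a filtration with successive factors in $\Filt(B_\ell),\dots,\Filt(B_1)$, the first being a submodule. In particular, every simple module is one of the $B_j$.

\begin{prop}\label{dictionary}
Let $Q$ be mutation equivalent to a quiver with a maximal green sequence. A stability function $\phi$ on $\A(Q)$ is finite if and only if $Q$ has a maximal green sequence whose $c$-vectors satisfy
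\[\phi(d_1)<\dots<\phi(d_\ell).\]
If $\phi$ is finite, the dimension vectors of its stable modules form such a sequence.
\end{prop}

\begin{proof}
Let $\phi$ be finite, and adjoin a new largest element to the set of phases. The torsion class attached to a phase $p$ in \cite{BST} consists of the modules filtered by stable modules of phase at least $p$. There are finitely many such classes, and they form a maximal green sequence by \cite[Theorem 3.5]{BST}. Its bricks are the stable modules, in increasing order of phase.

Conversely, assume the inequalities and let $M$ be stable. If the filtration above had two non-zero factors for $M$, its first non-zero term would have larger phase than $M$. So $M\in\Filt(B_j)$ for some $j$. Then $B_j$ is a submodule of the same phase, and $M\cong B_j$. Thus $\phi$ is finite.
\end{proof}

In this situation we say that $\phi$ \textit{induces} the maximal green sequence.

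%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal green sequences in a mutation class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The aim of this section is to prove Theorem \ref{introB}. We first study mutations inside a subquiver. We then identify branches of a mutation class which carry no maximal green sequence.

\subsection{Mutations inside a subquiver}

Fix a subset $X\subseteq V$ and a sequence $\bw$ of vertices of $X$. We write $b'_{xy}$ for the entries of $\mu_\bw Q$.

By Theorem \ref{facts}(b), the $c$-vector of $x\in X$ is supported on $X$, and it equals the $c$-vector $c_x$ computed in the full subquiver $Q|_X$. For $v\notin X$ we have $C_v=e_v+f_v$ with $f_v\in\Z^X$. The vector $f_v$ depends only on $\bw$ and $Q|_{X\cup\{v\}}$, and $f_v\geq0$ by Theorem \ref{facts}(a). We write $c_x^*$ and $f_v^*$ for the same vectors computed in the opposite quiver.

\begin{lem}\label{rows}
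Let $x,y\in X$ and $i,o,v\notin X$. Sums are over $r\in X$.
\begin{enumerate}[label=(\alph*)]
\item If $b_{ro}\geq0$ for all $r\in X$, then
\[b'_{xo}=\sum_r c_x(r)\,b_{ro}\quad\text{and}\quad b'_{vo}=b_{vo}+\sum_r f_v(r)\,b_{ro}\geq b_{vo}.\]
\item If $b_{ir}\geq0$ for all $r\in X$, then
\[b'_{ix}=\sum_r b_{ir}\,c^*_x(r)\quad\text{and}\quad b'_{iv}=b_{iv}+\sum_r b_{ir}\,f^*_v(r)\geq b_{iv}.\]
\item If $c_x^*\leq0\leq c_y^*$, then $b'_{yx}\leq|c_x^*|\,|c_y^*|$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we claim that $C_o=e_o$ at every step. If this holds before a mutation at $k\in X$ of sign $\eps$, then $\eps B(e_o,C_k)\leq0$, so the mutation does not change $C_o$. Both formulas now follow from Theorem \ref{facts}(b). Parts (b) and (c) are (a) and \eqref{hombound} for the opposite quiver.
\end{proof}

We call $\bw$ \textit{trivial} if $c_x\geq0$ for all $x\in X$. A non-empty green sequence is never trivial, since its last vertex is red.

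In the next two proofs we enlarge $Q$ by adding vertices $r^\pm$ and arrows $r^-\to r\to r^+$ for each $r\in X$. By Lemma \ref{rows} we then have $b'_{xr^+}=c_x(r)$ and $b'_{r^-x}=c^*_x(r)$.

\begin{lem}\label{trivial}
If $\bw$ is trivial, there is an isomorphism $\mu_\bw Q\to Q$ fixing every vertex outside $X$. Moreover, $\bw$ is trivial if and only if $c_x^*\geq0$ for all $x\in X$.
\end{lem}

\begin{proof}
If $\bw$ is trivial, all vertices of $Q$ are green after $\bw$. The isomorphism of Theorem \ref{facts}(c) fixes each $v\notin X$ because $C_v(v)=1$. Applied to the enlarged quiver, this gives $b'_{r^-x}\geq0$, that is, $c^*_x\geq0$. The converse follows by passing to the opposite quiver.
\end{proof}

\begin{lem}\label{matrixF}
There is a matrix $F\in\N^{X\times X}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $i,o\notin X$ satisfy $b_{ir}\geq0$ and $b_{ro}\geq0$ for all $r\in X$, then
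\[b'_{io}=b_{io}+\sum_{r,t\in X}b_{ir}F_{rt}\,b_{to}.\]
\item If $c_x\leq0$ and $c_x^*\leq0$, then $F_{rt}\geq|c_x^*(r)|\,|c_x(t)|$ for all $r,t\in X$.
\item If $\bw$ is not trivial, then $F\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F_{rt}=b'_{r^-t^+}$. Lemma \ref{rows} gives $F_{rt}=f_{r^-}(t)=f^*_{t^+}(r)\geq0$. It also gives
\[f_i(t)=b'_{it^+}=\sum_r b_{ir}F_{rt}.\]
Inserting this into Lemma \ref{rows}(a) proves (a).

In (b), there are $|c_x(t)|$ arrows $t^+\to x$ and $|c^*_x(r)|$ arrows $x\to r^-$. A further mutation at $x$ therefore subtracts $|c_x^*(r)|\,|c_x(t)|$ from $F_{rt}$. The result is an entry of the matrix attached to $(\bw,x)$, so it is non-negative.

For (c), assume that $F=0$. Then $C_{r^-}=e_{r^-}$ for all $r$, so
\[c_x^*(r)=b'_{r^-x}=B(e_{r^-},c_x)=c_x(r).\]
If some $c_x$ were negative, then (b) would give $F\neq0$. Hence $\bw$ is trivial.
\end{proof}

\subsection{Ascending sets}

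\begin{defi}\label{ascending}
A non-empty subset $X\subseteq V$ is \textit{ascending} in $Q$ if its complement is the disjoint union of two non-empty sets $I$ and $O$ such that
\begin{enumerate}[label=(A\arabic*)]
\item $b_{ir}\geq2$ and $b_{ro}\geq2$,
\item $2b_{oi}\leq b_{ir}\,b_{to}$,
\end{enumerate}
for all $i\in I$, $o\in O$ and $r,t\in X$. We call $I$ the \textit{in-set} and $O$ the \textit{out-set} of $X$.
\end{defi}

No condition is imposed on the arrows inside $I$, $X$ or $O$. The definition is invariant under passing to the opposite quiver, which exchanges $I$ and $O$.

\begin{theorem}\label{tree}
Let $X$ be ascending in $Q$, with in-set $I$ and out-set $O$. If $\bw$ is a non-trivial sequence in $X$, then both $I$ and $O$ are ascending in $\mu_\bw Q$.
\end{theorem}

\begin{proof}
By duality and Lemma \ref{trivial} it is enough to treat $I$. Put
\[X^-=\{x\in X: c_x^*\leq0\},\qquad X^+=X\setminus X^-.\]
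The set $X^-$ is non-empty by Lemma \ref{trivial}. We show that $I$ is ascending with in-set $X^-$ and out-set $X^+\cup O$.

For $i\in I$, $x\in X^-$ and $y\in X^+$, Lemma \ref{rows}(b) gives
\begin{equation}\label{lower}
b'_{xi}\geq2|c_x^*|\geq2,\qquad b'_{iy}\geq2|c_y^*|\geq2.
\end{equation}
For $o\in O$ put $D_{io}=\sum_{r,t}b_{ir}F_{rt}b_{to}$. Since $F\neq0$, we have $D_{io}\geq b_{ir}b_{to}$ for some $r,t\in X$. Thus $D_{io}\geq4$ by (A1) and $D_{io}\geq2b_{oi}$ by (A2). It follows that
\begin{equation}\label{half}
b'_{io}=D_{io}-b_{oi}\geq D_{io}/2\geq2.
\end{equation}
This proves (A1) for $I$. It remains to show that
\[2b'_{yx}\leq b'_{xi}\,b'_{jy}\qquad\text{for } x\in X^-,\ y\in X^+\cup O,\ i,j\in I.\]
If $y\in X^+$, this follows from Lemma \ref{rows}(c) and \eqref{lower}.

Let $y\in O$. We may assume that $b'_{yx}>0$, which means that $c_x\leq0$ by Lemma \ref{rows}(a). Lemma \ref{matrixF}(b) then gives
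\[D_{jy}\geq\Big(\sum_r b_{jr}|c_x^*(r)|\Big)\Big(\sum_t|c_x(t)|\,b_{ty}\Big)=b'_{xj}\,b'_{yx}\geq2b'_{yx}.\]
So $b'_{jy}\geq b'_{yx}$ by \eqref{half}. Since $b'_{xi}\geq2$, the required inequality follows.
\end{proof}

\begin{lem}\label{dead}
In the situation of Theorem \ref{tree}, the quiver $\mu_\bw Q$ has no maximal green sequence.
\end{lem}

\begin{proof}
By Theorem \ref{tree}, each vertex of $I\cup O$ is the head of a multiple arrow in $\mu_\bw Q$. Suppose that $x\in X$ and that $(\bw,x)$ is trivial. By Lemma \ref{trivial}, the quiver $\mu_x\mu_\bw Q$ has a multiple arrow from $x$ to each vertex of $O$. Hence $x$ is also the head of a multiple arrow in $\mu_\bw Q$.

Thus every mutation permitted by Theorem \ref{facts}(e) is at a vertex of $X$ and extends $\bw$ to another non-trivial sequence. By induction, a maximal green sequence of $\mu_\bw Q$ would never mutate outside $X$. This is impossible.
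\end{proof}

\begin{prop}\label{core}
Let $\CC$ be a class of quivers closed under isomorphism. Suppose that, for each $P\in\CC$ and each vertex $v$ of $P$, either $\mu_vP\in\CC$ or $\{v\}$ is ascending in $P$. If a quiver is mutation equivalent to a member of $\CC$ and has a maximal green sequence, then it belongs to $\CC$.
\end{prop}

\begin{proof}
Let $\EE$ be the smallest class of pairs $(P,X)$, with $X$ ascending in $P$, which is closed under isomorphism and has the following two properties.
\begin{itemize}
\item It contains $(P,\{v\})$ whenever $P\in\CC$ and $\{v\}$ is ascending.
\item If it contains $(P,X)$, with in-set $I$ and out-set $O$, then it contains $(\mu_\bw P,I)$ and $(\mu_\bw P,O)$ for each non-trivial sequence $\bw$ in $X$.
\end{itemize}
This makes sense by Theorem \ref{tree}. Let $\DD$ consist of the quivers $\mu_\bw P$ with $(P,X)\in\EE$ and $\bw$ a non-trivial sequence in $X$. By construction, $P\in\CC\cup\DD$ for all $(P,X)\in\EE$.

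We claim that $\CC\cup\DD$ is closed under mutation. A sequence of length one is non-trivial, so all mutations of members of $\CC$ lie in $\CC\cup\DD$. Now mutate $\mu_\bw P\in\DD$ at $v$. If $v\in X$, the result lies in $\DD$ or is isomorphic to $P$, by Lemma \ref{trivial}. If $v\in I\cup O$, the result lies in $\DD$ by the second property of $\EE$. This proves the claim, and the proposition follows from Lemma \ref{dead}.
\end{proof}

Here is a first application. For a non-empty quiver $R$, let $R^\triangleleft$ be obtained by adding a vertex $s$ with a double arrow to every vertex of $R$.

\begin{cor}\label{cone}
The quiver $R^\triangleleft$ is mutation equivalent to a quiver with a maximal green sequence if and only if $R$ itself has a maximal green sequence.
\end{cor}

\begin{proof}
Let $\CC$ consist of the quivers obtained from $R^\triangleleft$ or $\mu_sR^\triangleleft$ by mutations in $R$, up to isomorphism. By Lemma \ref{rows}, the vertex $s$ is joined to every other vertex of such a quiver by a multiple arrow. If $s$ is neither a source nor a sink, then $\{s\}$ is ascending by Lemma \ref{rows}(b),(c) or their duals. Otherwise the quiver is isomorphic to $R^\triangleleft$ or $\mu_sR^\triangleleft$ by Theorem \ref{facts}(c), with $s$ fixed. Hence Proposition \ref{core} applies.

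A maximal green sequence of a member of $\CC$ can only mutate at $s$ when $s$ is a source. So one of its rotations is a maximal green sequence of $R^\triangleleft$ starting with $s$. By Theorem \ref{facts}(b),(e), the $c$-vector of $s$ stays equal to $-e_s$ afterwards, and the remaining steps form a maximal green sequence of $R$. Conversely, prefixing $s$ to a maximal green sequence of $R$ gives one of $R^\triangleleft$.
\end{proof}

\begin{rmk}
Muller \cite{Mu} found a quiver $R$ on three vertices with a reddening sequence $\bw$ and no maximal green sequence. The sequence $(s,\bw)$ is reddening for $R^\triangleleft$, while no quiver in its mutation class has a maximal green sequence.
\end{rmk}

\subsection{Prescribing the maximal green sequence}

Let $R$ be a quiver with vertex set $X$, and let $\bk=(k_1,\dots,k_\ell)$ be a maximal green sequence of $R$ with $\ell\geq2$ and permutation $\pi$. Extend it to all indices $j\in\Z$ by $k_{j+\ell}=\pi^{-1}(k_j)$. Define quivers $R_j$ by $R_0=R$ and $R_j=\mu_{k_j}R_{j-1}$. By the rotation lemma, $(k_{a+1},\dots,k_{a+\ell})$ is a maximal green sequence of $R_a$ for each $a$.

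For $a\leq j\leq a+\ell$ and $x\in X$, let $h_{a,j}(x)$ be the sum of the coordinates of the $c$-vector of $x$ after applying $(k_{a+1},\dots,k_j)$ to $R_a$. Then
\begin{equation}\label{heights}
h_{a,a}(x)=1,\qquad h_{a,a+\ell}(x)=-1,\qquad h_{a,j}(k_{j+1})>0\quad\text{for } a\leq j<a+\ell.
\end{equation}

\begin{defi}\label{construction}
For $j\in\Z$, the quiver $Q_j$ is obtained from $R_j$ by adding vertices $s_i$, with $i$ read modulo $\ell$, and setting
\begin{align*}
b_{xs_i}&=2h_{i-\ell,j}(x)&&\text{for } x\in X \text{ and } j\leq i<j+\ell,\\
b_{s_is_{i'}}&=2&&\text{for } j\leq i<i'<j+\ell.
\end{align*}
We call the $s_i$ \textit{checkpoints} and put $Q(R,\bk)=Q_0$.
\end{defi}

Note that $Q_{j+\ell}\cong Q_j$. The checkpoint $s_i$ is designed to become a source precisely when the subquiver on $X$ has reached the $i$-th step of $\bk$.

\begin{lem}\label{existence}
The vertex $s_j$ is a source of $Q_j$, with a double arrow to every other vertex, and $\mu_{k_{j+1}}\mu_{s_j}Q_j=Q_{j+1}$. The sequence
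\[\widehat\bk=(s_0,k_1,s_1,k_2,\dots,s_{\ell-1},k_\ell)\]
is a maximal green sequence of $Q_0$. The $c$-vectors of any rotation of $\widehat\bk$ are those of a rotation of $\bk$, alternating with the vectors $e_{s_i}$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{heights}. In $\mu_{s_j}Q_j$ the formulas of Definition \ref{construction} hold with the range $j\leq i<j+\ell$ replaced by $j<i\leq j+\ell$. By \eqref{heights}, this quiver has arrows from $k_{j+1}$ to all checkpoints. Mutation at $k_{j+1}$ therefore leaves the arrows between checkpoints unchanged. It replaces each $h_{i-\ell,j}$ by $h_{i-\ell,j+1}$, by the recursion of Theorem \ref{facts}(b). The result is $Q_{j+1}$.

Thus checkpoints are only mutated when they are sources, and vertices of $X$ are only mutated when they receive no arrow from a checkpoint. By Theorem \ref{facts}(b), green mutations of the first kind change no other $c$-vector, and green mutations of the second kind do not change the $c$-vectors of checkpoints. The remaining assertions follow.
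\end{proof}

Let $\CC_j$ be the set of quivers obtained from $Q_j$ by mutations in $X$.

\begin{lem}\label{checkpoints}
Let $P\in\CC_j$, and write $b_{xy}$ for its entries.
\begin{enumerate}[label=(\alph*)]
\item Each checkpoint is joined to every other vertex by a multiple arrow, and $b_{s_is_{i'}}\geq2$ for $j\leq i<i'<j+\ell$.
\item If a checkpoint is a source, then it is $s_j$, and any sequence in $X$ leading from $Q_j$ to $P$ is trivial.
\item If a checkpoint is a sink, then it is $s_{j-1}$, and any sequence in $X$ leading from $\mu_{k_j}Q_j=\mu_{s_{j-1}}Q_{j-1}$ to $P$ is trivial.
\item If a checkpoint $s$ is neither a source nor a sink, then $\{s\}$ is ascending.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\leq i<j+\ell$, let $H_i\in\CC_j$ be obtained from $Q_j$ by the sequence $(k_{j+1},\dots,k_i)$. Mutation at a source does not affect the arrows between other vertices. So, by Lemma \ref{existence}, the quivers $H_i$ and $Q_i$ have the same full subquiver on $X\cup\{s_i,\dots,s_{j+\ell-1}\}$. In particular, $H_i$ has double arrows from $s_i$ to all vertices of $X$ and to all $s_{i'}$ with $i<i'<j+\ell$.

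The quiver $P$ is obtained from $H_i$ by a sequence in $X$. Lemma \ref{rows}(b), applied to this sequence, gives
\begin{equation}\label{checkrow}
b_{s_is_{i'}}\geq2\qquad\text{and}\qquad b_{s_ix}=2\sum_rc_x^*(r)\quad\text{for }x\in X.
\end{equation}
This proves (a). By (a), the only checkpoint that can be a source is $s_j$. Since $H_j=Q_j$, part (b) follows from \eqref{checkrow} and Lemma \ref{trivial}. Part (c) is dual, as $s_{j-1}$ receives a double arrow from every other vertex of $\mu_{s_{j-1}}Q_{j-1}$.

In (d), condition (A1) holds by (a). For (A2), take a path $x\to s\to y$. We must show that $2b_{yx}\leq b_{xs}b_{sy}$, and we may assume that $b_{yx}>0$. Then $x$ and $y$ are not both checkpoints, by (a). If both lie in $X$, the inequality follows from \eqref{checkrow} and Lemma \ref{rows}(c).

Suppose that $x$ is a checkpoint and $y\in X$. Part (a), applied to $\mu_yP\in\CC_j$, gives
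\[b_{xs}-b_{sy}b_{yx}\geq2.\]
Hence $b_{xs}>b_{yx}$, which suffices because $b_{sy}\geq2$. Finally, if $x\in X$ and $y$ is a checkpoint, part (a) for $\mu_xP$ gives $b_{sy}-b_{yx}b_{xs}\geq2$, and we conclude in the same way.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{rigidity}
The sequence $\widehat\bk$ is the only maximal green sequence of $Q(R,\bk)$. Up to isomorphism, every maximal green sequence of every quiver mutation equivalent to $Q(R,\bk)$ is a rotation of $\widehat\bk$.
\end{theorem}

\begin{proof}
We first show that any maximal green sequence $\bm$ of $Q_j$ begins with $(s_j,k)$, where $k=k_{j+1}$. It begins with $s_j$ by Theorem \ref{facts}(e) and Lemma \ref{existence}. As $\ell\geq2$, it continues with a sequence $\bw$ in $X$ followed by another mutation at a checkpoint. The sequence $\bw$ is green for $R_j$. We have
\[\mu_\bw\mu_{s_j}Q_j=\mu_\bw\mu_kQ_{j+1}\in\CC_{j+1}.\]
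The next checkpoint to be mutated is a source, by Theorem \ref{facts}(e) and Lemma \ref{checkpoints}(a). So $(k,\bw)$ is trivial for $R_{j+1}$, by Lemma \ref{checkpoints}(b).

Let $R_j^+$ be the quiver $R_j$ with the added arrows $x\to x^+$. Applying Lemma \ref{trivial} to $\mu_kR_j^+$ and the sequence $(k,\bw)$ gives an isomorphism
\[\mu_\bw R_j^+\cong\mu_kR_j^+\]
that fixes all $x^+$. So there is exactly one red vertex after $\bw$. Its $c$-vector is $-e_k$, and mutating at it makes all vertices green. This vertex must be the last term of the green sequence $\bw$. Removing that term leaves a trivial green sequence, which is empty. Hence $\bw=(k)$, as claimed.

Rotating $\bm$ twice gives a maximal green sequence of $Q_{j+1}$. By induction, $\bm$ is an initial segment of $(s_j,k_{j+1},s_{j+1},k_{j+2},\dots)$. A maximal green sequence cannot be a proper initial segment of another. Therefore $\bm$ is the rotation of $\widehat\bk$ starting at $Q_j$. For $j=0$ this is the first assertion.

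Now let $\CC$ be the closure of $\bigcup_j\CC_j$ under isomorphism. It is closed under mutations in $X$. By Lemmas \ref{trivial}, \ref{existence} and \ref{checkpoints}(b),(c), it is also closed under mutations at checkpoints which are sources or sinks. All other checkpoints are ascending by Lemma \ref{checkpoints}(d). So Proposition \ref{core} applies.

Consequently, any quiver in the mutation class that has a maximal green sequence $\bm$ is isomorphic to a member of some $\CC_j$. The first checkpoint at which $\bm$ mutates is a source at that moment. By Lemmas \ref{checkpoints}(b) and \ref{trivial}, the current quiver is then isomorphic to $Q_j$. Thus a rotation of $\bm$ is a maximal green sequence of $Q_j$, and these were determined above.
\end{proof}

Doubling the quiver removes the ambiguity caused by rotations.

\begin{cor}\label{unavoidable}
Let $R$ be a quiver on $n$ vertices with a maximal green sequence whose $c$-vectors are $d_1,\dots,d_\ell$. There is a quiver $Q$ on $2n+2\ell$ vertices which has a maximal green sequence and satisfies the following. If $\bm$ is a maximal green sequence of a quiver $Q'$ mutation equivalent to $Q$, then $R$ embeds in $Q'$ as a full subquiver in such a way that $d_1,\dots,d_\ell$ occur, in this order, among the $c$-vectors of $\bm$.
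\end{cor}

\begin{proof}
Let $\bk$ be the maximal green sequence of $R\sqcup R$ which performs the given sequence on the first copy and then on the second. Every rotation of $\bk$ performs the original sequence, up to isomorphism, on at least one of the two components. Take $Q=Q(R\sqcup R,\bk)$ and apply Theorem \ref{rigidity} and Lemma \ref{existence}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability functions in a mutation class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now use Theorem \ref{rigidity} to turn obstructions for a single sequence into obstructions for a whole mutation class.

\subsection{A mutation class without finite stability functions}

The first maximal green sequence induced by no stability function was found by Li and Qu \cite[Example 5.5]{LQ}. We use another sequence of type $D_4$, for which the verification is short.

\begin{ex}\label{D4}
Let $R$ be the quiver with arrows $1\to3$, $2\to3$ and $3\to4$. The sequence
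\[(4,3,1,4,2,3,1,4,2,3,1,2)\]
mutates at a sink at each step. By the recursion of Theorem \ref{facts}(b), it is a maximal green sequence with $c$-vectors $d_1,\dots,d_{12}$ equal to
\[0001,\ 0011,\ 1011,\ 0010,\ 0111,\ 1121,\ 0110,\ 1111,\ 1010,\ 1110,\ 1000,\ 0100.\]
For $d=1001$ we have $d_3=d+d_4$ and $d_8=d+d_7$.
\end{ex}

\begin{theorem}\label{nostability}
There is a quiver $Q$ on $32$ vertices with the following properties.
\begin{enumerate}[label=(\alph*)]
\item It has a maximal green sequence.
\item For every quiver $Q'$ mutation equivalent to $Q$ and every non-degenerate potential, each discrete stability function on $\A(Q')$ has infinitely many isomorphism classes of stable modules.
\end{enumerate}
In particular, no red path and no central charge induces a maximal green sequence anywhere in the mutation class of $Q$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{unavoidable} to Example \ref{D4}. This gives a quiver $Q$ with $2\cdot4+2\cdot12=32$ vertices satisfying (a). Suppose that $\phi$ is a finite stability function on some $\A(Q')$. By Proposition \ref{dictionary} and Corollary \ref{unavoidable}, there is an embedding of $R$ in $Q'$ for which
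\[\phi(d_3)<\phi(d_4)<\phi(d_7)<\phi(d_8).\]
Since $d_3=d+d_4$, the see-saw property gives $\phi(d)<\phi(d_3)$. Since $d_8=d+d_7$, it also gives $\phi(d)>\phi(d_8)$. This is a contradiction.
\end{proof}

\subsection{Red paths and central charges}

Call a maximal green sequence \textit{linear} if it is induced by a central charge $Z$. After a small rotation of the plane we may assume that $\operatorname{Im}Z(e_x)>0$ for all $x$. Phases are then ordered in the same way as the \textit{slopes} $-\operatorname{Re}Z/\operatorname{Im}Z$.

\begin{prop}\label{linearclass}
For $Q=Q(R,\bk)$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The sequence $\bk$ is linear.
\item The category $\A(Q)$ has a finite central charge.
\item The category $\A(Q')$ has a finite central charge for some $Q'$ mutation equivalent to $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). Extend the central charge by giving the checkpoints phases that interlace those of the $c$-vectors of $\bk$. Then (b) follows from Lemma \ref{existence} and Proposition \ref{dictionary}. Clearly (b) implies (c). If (c) holds, then some rotation of $\bk$ is linear, by Proposition \ref{dictionary}, Theorem \ref{rigidity} and Lemma \ref{existence}. It remains to see that rotation preserves linearity.

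Let $(k_1,\dots,k_\ell)$ be induced by $Z$, with $c$-vectors $d_1,\dots,d_\ell$. Let $G$ be the linear map sending $e_x$ to the $c$-vector of $x$ after the first mutation. The steps $k_2,\dots,k_\ell$ are green both in this sequence and in its rotation, so the two families of $c$-vectors obey the same recursion. Hence $G$ sends the $c$-vectors of the rotation to $d_2,\dots,d_\ell,-d_1$.

Choose $\alpha$ strictly between $\arg Z(d_1)$ and $\arg Z(d_2)$. The map $e^{-\mathrm i\alpha}ZG$ sends the $c$-vectors of the rotation into the open upper half-plane, with increasing arguments. These vectors include all $e_x$, so this map is a central charge inducing the rotation.
\end{proof}

A \textit{shuffle} of maximal green sequences of several quivers is a sequence obtained by interleaving them. It is a maximal green sequence of the disjoint union of the quivers.

\begin{lem}\label{shuffle}
If $\bk$ is a shuffle of linear maximal green sequences, then $\widehat\bk$ is induced by a red path.
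\end{lem}

\begin{proof}
Partition the vertices of $Q(R,\bk)$ into the vertex sets of the shuffled quivers and the individual checkpoints. Each $c$-vector of $\widehat\bk$ is supported on one part. Each part has a central charge $Z$ for which its $c$-vectors have increasing slopes.

On such a part, consider the path $u\mapsto-\operatorname{Re}Z-u\operatorname{Im}Z$. All its coordinates are strictly decreasing, and it vanishes on $d$ when $u$ is the slope of $d$. Restrict it to a large interval and multiply it by a small positive constant. It then extends to a path from $(1,\dots,1)$ to $(-1,\dots,-1)$ with strictly decreasing coordinates.

Reparametrise these paths separately by $[0,1]$, so that the zeros on the $c$-vectors occur in the order of $\widehat\bk$. Their product still has strictly decreasing coordinates. It is therefore a red path, and it induces $\widehat\bk$.
\end{proof}

The sequences that we shuffle come from quadrilaterals. For a quiver of type $A_3$ with consecutive vertices $1,2,3$, we label the root $e_{a+1}+\dots+e_b$ by the pair $ab$, where $0\leq a<b\leq3$. A central charge with positive imaginary parts amounts to four points $q_0,\dots,q_3\in\R^2$ with increasing first coordinates, up to translation. The slope of the root $ab$ is the slope $t_{ab}$ of the segment $q_aq_b$. The following is the usual polygon description of stability in type $A$, compare \cite{I}.

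\begin{lem}\label{quadrilateral}
Suppose that $q_0,\dots,q_3$ are in convex position and that the six slopes are different. Then some quiver of type $A_3$ has a linear maximal green sequence whose $c$-vectors are the six roots, in increasing order of slope.
\end{lem}

\begin{proof}
For $a=1,2$, choose the arrow $a\to a+1$ if $q_a$ lies on the upper boundary of the quadrilateral, and the opposite arrow otherwise. Consider a proper indecomposable submodule, with root $a'b'$, of the indecomposable module with root $ab$. If $a'>a$, then $q_{a'}$ is on the upper boundary, so it lies above the segment $q_aq_b$. If $b'<b$, then $q_{b'}$ lies below this segment. Hence $t_{a'b'}<t_{ab}$. All six indecomposable modules are therefore stable, and Proposition \ref{dictionary} applies.
\end{proof}

The six slopes satisfy one relation. Put $q_0$ at the origin and let $x_a$ be the first coordinate of $q_a$. For $1\leq a<b\leq3$ we have
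\begin{equation}\label{triangle}
x_a(t_{ab}-t_{0a})=x_b(t_{ab}-t_{0b}).
\end{equation}
If the slopes are different, eliminating the $x_a$ gives
\begin{equation}\label{relation}
\Phi(t):=\frac{(t_{12}-t_{01})(t_{23}-t_{02})(t_{13}-t_{03})}{(t_{12}-t_{02})(t_{23}-t_{03})(t_{13}-t_{01})}=1.
\end{equation}
Fix a total order on the six pairs, and let $\Omega\subset\R^6$ be the convex open set of tuples in that order. At each point of $\Omega$, the function $\Phi$ is a non-constant fractional linear function of each variable. So $\partial\Phi/\partial t_{ab}$ has a constant sign $\eps_{ab}\in\{\pm1\}$ on $\Omega$.

\begin{ex}\label{eighteen}
Shuffle two copies of a sequence from Lemma \ref{quadrilateral} as follows. Put the root $ab$ of the second copy immediately after that of the first if $\eps_{ab}=1$, and immediately before it otherwise. If this shuffle were linear, the slopes $t$ and $t'$ of the two copies would satisfy $\Phi(t')>\Phi(t)$, contradicting \eqref{relation}.

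By Proposition \ref{linearclass} and Lemma \ref{shuffle}, we obtain a quiver on $18$ vertices whose maximal green sequence is induced by a red path, and whose mutation class has no finite central charge.
\end{ex}

\subsection{Allowable sequences}

Let $m\geq3$. A \textit{simple allowable sequence} \cite{GP} can be described as a total order $\Sigma$ on the pairs $ij$, with $1\leq i<j\leq m$, such that $ik$ lies between $ij$ and $jk$ whenever $i<j<k$. It is \textit{realisable} if there are points $p_1,\dots,p_m\in\R^2$ with increasing first coordinates such that the slopes of the segments $p_ip_j$ increase strictly in the order $\Sigma$.

\begin{theorem}\label{universality}
From a simple allowable sequence $\Sigma$ one can construct in polynomial time a quiver $Q_\Sigma$, together with its unique maximal green sequence, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item The maximal green sequence is induced by a red path.
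\item If $\Sigma$ is realisable, then $\A(Q_\Sigma)$ has a finite central charge.
\item If $\Sigma$ is not realisable, then $\A(Q')$ has no finite central charge for any $Q'$ mutation equivalent to $Q_\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct a shuffle $\bk$ of $O(m^2)$ linear sequences of types $A_1$ and $A_3$ which is linear if and only if $\Sigma$ is realisable. The theorem then follows from Theorem \ref{rigidity}, Proposition \ref{linearclass} and Lemma \ref{shuffle}, with $Q_\Sigma=Q(R,\bk)$. This quiver has $O(m^2)$ vertices and bounded arrow multiplicities, and Definition \ref{construction} computes it in polynomial time.

\medskip
\textit{The construction.} Add an index $0$ to $\Sigma$, placing $0i$ immediately after $1i$ for $i\geq2$, and placing $01$ last. Any realisation extends to this order: take $p_0=p_1-\delta(1,K)$, where $K$ exceeds all slopes and $\delta>0$ is small. For small $\delta$, the points $p_0,p_1,p_i,p_j$ are in convex position.

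Now let $2\leq i<j\leq m$. The restriction of $\Sigma$ to $\{1,i,j\}$ is always realisable. So the order on the six pairs in $\{0,1,i,j\}$ is realised by a convex quadrilateral, whether or not $\Sigma$ is realisable. Lemma \ref{quadrilateral} gives a linear maximal green sequence of type $A_3$ whose roots are labelled by these six pairs. We take two copies of it, denoted by $(ij,+)$ and $(ij,-)$. On the corresponding set $\Omega$, let $\Psi_{ij}=\pm(\Phi-1)$, with the sign chosen so that $\Psi_{ij}$ increases with the variable $t_{ij}$.

Call a pair a \textit{reference pair} if it contains $0$ or $1$. For each reference pair $e$, take a quiver with one vertex and call its root the \textit{reference root} of $e$. Let $R$ be the disjoint union of all these quivers.

To define $\bk$, order the roots first by their labels, according to the extended order. Roots with the same label are ordered as follows.
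\begin{itemize}
\item For $2\leq i<j$, the root $ij$ of $(ij,-)$ precedes the root $ij$ of $(ij,+)$.
\item Let $e$ be a reference pair in $\{0,1,i,j\}$. If $\Psi_{ij}$ increases with $t_e$, put the root $e$ of $(ij,+)$ before the reference root of $e$, and that of $(ij,-)$ after it. If $\Psi_{ij}$ decreases with $t_e$, do the opposite.
\end{itemize}
Break the remaining ties in any fixed way.

Write $\tau=(\tau_e)$ for the slopes of the reference roots, and $t^\pm$ for the six slopes of $(ij,\pm)$. Suppose that these slopes respect the order of the labels and the second rule. Replacing each $t_e^+$ by $\tau_e$ increases $\Psi_{ij}$, and replacing each $t_e^-$ by $\tau_e$ decreases it. All these replacements stay inside $\Omega$. Since $\Psi_{ij}(t^\pm)=0$ by \eqref{relation}, we obtain
\begin{equation}\label{sandwich}
\Psi_{ij}(\tau,t_{ij}^-)<0<\Psi_{ij}(\tau,t_{ij}^+),
\end{equation}
where $\tau$ supplies the five variables indexed by reference pairs.

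\medskip
\textit{If $\Sigma$ is realisable, then $\bk$ is linear.} Take an extended realisation and let $\tau_e$ be its slopes. For each $(ij,\pm)$ and each of its five reference pairs $e$, choose $t_e^\pm$ very close to $\tau_e$, in the order required by $\bk$. These five slopes determine a quadrilateral close to $p_0p_1p_ip_j$, up to translation and scaling. This gives a central charge on $(ij,\pm)$ whose sixth slope $t_{ij}^\pm$ is close to the slope of $p_ip_j$. The order of the labels is therefore respected. As $\Psi_{ij}$ increases with $t_{ij}$, the inequalities \eqref{sandwich} give $t^-_{ij}<t^+_{ij}$. Hence the resulting central charge induces $\bk$.

\medskip
\textit{If $\bk$ is linear, then $\Sigma$ is realisable.} By \eqref{sandwich}, there are numbers $\tau_{ij}\in(t^-_{ij},t^+_{ij})$ with $\Psi_{ij}(\tau,\tau_{ij})=0$. Together with the reference slopes, they increase strictly in the extended order. Put
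\[x_1=1,\qquad x_i=\frac{\tau_{1i}-\tau_{01}}{\tau_{1i}-\tau_{0i}}\quad(i\geq2),\qquad p_i=(x_i,\tau_{0i}x_i).\]
For all $1\leq i<j\leq m$ we have
\[x_i(\tau_{ij}-\tau_{0i})=x_j(\tau_{ij}-\tau_{0j}).\]
This is the definition of $x_j$ if $i=1$, and it is \eqref{relation} if $i\geq2$. The $x_i$ are non-zero and the $\tau_{0i}$ are different, so the $x_i$ are different. By \eqref{triangle}, the segment $p_ip_j$ has slope $\tau_{ij}$.

Among three non-collinear points with different first coordinates, the middle slope belongs to the two outer points. Hence $x_j$ lies between $x_i$ and $x_k$ whenever $i<j<k$, and the sequence $(x_i)$ is monotone. Either $(p_i)$ or $(-p_i)$ realises $\Sigma$.
\end{proof}

Recall that $\exists\R$ is the class of problems reducible in polynomial time to the solvability of a system of integer polynomial equations and inequalities over $\R$. Hoffmann and Merckx \cite{HM} proved that realisability of simple allowable sequences is $\exists\R$-complete. This has the following consequence.

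\begin{cor}\label{hardness}
Given a quiver $Q$ and a maximal green sequence of $Q$, it is $\exists\R$-hard to decide whether $\A(Q)$ has a finite central charge. It is also $\exists\R$-hard to decide whether $\A(Q')$ has one for some $Q'$ mutation equivalent to $Q$. \qed
\end{cor}

The categories $\A(Q')$ are the hearts reached from $\A(Q)$ by finitely many simple tilts in the derived category of the Ginzburg algebra. Our methods say nothing about other hearts, and we end with the following question.

\begin{question}
Let $Q$ be the quiver of Theorem \ref{nostability}. Does the finite dimensional derived category of its Ginzburg algebra have any heart of finite length that admits a finite stability function?
\end{question}

\end{document}
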